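\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\calclayout
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Rn{{\mathbb{R}^n}}
\def\M{\mathcal{M}}
\def\Q{\mathcal{Q}}
\def\D{\mathcal{D}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\BMO{\operatorname{BMO}}
\def\VMO{\operatorname{VMO}}
\def\MO{\operatorname{MO}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\ran{\operatorname{ran}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[$\VMO$ and Neumann operators on rough domains]{$\VMO$ spaces and compact commutators for Neumann operators on rough domains}
\author{Claude}
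\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Uchiyama's characterization of $\VMO$ to the Riesz transforms $R_j=\partial_jL^{-1/2}$ of a Neumann operator $L=-\operatorname{div}A\nabla$ on a uniform domain in $\Rn$, $n\ge2$. The coefficients are complex, bounded and measurable, and $L$ satisfies the Kato square root estimate. For each single $j$, the norm of $[b,R_j]$ on $L^p$ is comparable to the $\BMO$ norm of $b$, and its essential norm is comparable to the distance from $b$ to $\VMO$. This holds inside the interval of exponents for which $R_j$ is bounded and fails outside that interval. The lower bounds use no kernel estimates. On $L^2$ we obtain them for every open set and every boundary condition.
\end{abstract}

\maketitle

\section{Introduction}

Coifman, Rochberg and Weiss \cite{CRW} showed in 1976 that $\BMO(\Rn)$ is characterized by the boundedness of commutators with the Riesz transforms. Two years later, Uchiyama \cite{U} proved that, for $1<p<\infty$ and any one index $j$,
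\begin{equation}\label{e:U}
b\in\VMO(\Rn)\iff [b,\partial_j(-\Delta)^{-1/2}]\ \text{ is compact on }L^p(\Rn).
\end{equation}
Here $\VMO(\Rn)$ is the closure of $C_c^\infty(\Rn)$ in $\BMO(\Rn)$, a space also known as $\operatorname{CMO}$.

Cao and Yabuta \cite{CY} asked which operators can replace the Laplacian in \eqref{e:U}. They proved \eqref{e:U} for the operator $\Delta_N$, the direct sum of the Neumann Laplacians on the two half-spaces. For this operator, bounded commutators had been characterized by Li and Wick \cite{LW}, two-weight estimates are in \cite{DHLWY}, and Schatten classes were treated later in \cite{FLLVW}. All these results rest on the reflection formula for the kernel.

No such formula exists when the boundary or the coefficients are rough. Upper bounds for commutators with $\BMO$ functions can still be proved, as Auscher and Martell \cite{AM1,AM3} did for complex elliptic operators on $\Rn$. The general methods for lower bounds \cite{LOR,H1}, however, start from a non-degenerate kernel, whereas the kernel of $\partial_jL^{-1/2}$ need not satisfy any pointwise estimate. We know of no earlier lower bound for these operators with general measurable coefficients. This leaves three questions.
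\begin{enumerate}
\item[$\bullet$] Question 1: Does \eqref{e:U} survive rough boundaries and rough coefficients?
\item[$\bullet$] Question 2: How much regularity does the necessity of $\VMO$ require?
\item[$\bullet$] Question 3: For which $p$ is the characterization true?
\end{enumerate}

Throughout, $n\ge2$, $\Omega\subset\Rn$ is open, and $L=-\operatorname{div}A\nabla$ has complex, bounded, measurable, elliptic coefficients and form domain $V$. To define $R=(R_1,\dots,R_n)=\nabla L^{-1/2}$ on $L^2(\Omega)$, we assume the Kato estimate
\begin{equation}\label{e:K}
D(L^{1/2})=D(L^{*1/2})=V,\qquad \|L^{1/2}u\|_2\simeq\|\nabla u\|_2\simeq\|L^{*1/2}u\|_2 .
\end{equation}
It is automatic for self-adjoint $A$. Under Neumann conditions it holds for every $A$ on $\Rn$ \cite{AHLMT}, above a Lipschitz graph \cite{AT}, and on bounded uniform domains (by \cite{BEH} and the Poincar\'e inequality). Let $I_j$ be the interval of those $p\in(1,\infty)$ for which $R_j$ is bounded on $L^p(\Omega)$. We write $\|\cdot\|_{e,p}$ for the essential norm on $L^p(\Omega)$. The remaining definitions are in Section \ref{s:pre}.

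Our main result answers Question 1.

\begin{theorem}\label{t:main}
Let $\Omega$ be a uniform domain, and let $L$ carry Neumann boundary conditions and satisfy \eqref{e:K}. Fix $j\in\{1,\dots,n\}$ and $1<p<\infty$.
\begin{enumerate}
\item[(a)] Every measurable function $b:\Omega\to\mathbb C$ satisfies
\[
\|b\|_{\BMO(\Omega)}\lesssim\|[b,R_j]\|_{p\to p},\qquad
\dist(b,\VMO(\Omega))\lesssim\|[b,R_j]\|_{e,p}.
\]
\item[(b)] The interval $I_j$ contains a neighborhood of $2$. If $p$ is an interior point of $I_j$, then both inequalities can be reversed. In particular,
\begin{equation}\label{e:main}
b\in\VMO(\Omega)\iff[b,R_j]\ \text{ is compact on }L^p(\Omega).
\end{equation}
\item[(c)] If $p\notin I_j$, then $[b,R_j]$ is unbounded on $L^p(\Omega)$ for some $b\in\VMO(\Omega)$.
\end{enumerate}
\end{theorem}

Uniform domains include $\Rn$, bounded Lipschitz domains, domains above Lipschitz graphs and the von Koch snowflake. For the Laplacian on $\R^n_\pm$ one has $I_j=(1,\infty)$, and $\VMO_{\Delta_N}(\Rn)$ consists of the functions whose restrictions lie in $\VMO(\R^n_\pm)$, by \cite[Section 3]{CY}. Thus Theorem \ref{t:main} contains \cite[Theorem 1.1]{CY} for $n\ge2$.

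As for Question 2, nothing beyond \eqref{e:K} is needed. Below, $\gamma_N(b)$ is the limiting mean oscillation of $b$ over small, large or distant cubes $Q$ with $NQ\subset\Omega$; see \eqref{e:gamma}.

\begin{theorem}\label{t:open}
Let $\Omega$ be any open set, let $V$ be any closed space between $W^{1,2}_0(\Omega)$ and $W^{1,2}(\Omega)$, and assume \eqref{e:K}. There are $C$ and $N$, depending only on $n$ and the constants in \eqref{e:K}, such that for each $j$ and each measurable $b$,
\[
\|b\|_{\BMO(\Omega)}\le C\|[b,R_j]\|_{2\to2},\qquad \gamma_N(b)\le C\|[b,R_j]\|_{e,2}.
\]
\end{theorem}

Sufficiency, in contrast, requires some geometry. On a strip, no single class of symbols characterizes compactness for all $j$ (Example \ref{ex:strip}).

Theorem \ref{t:main} settles Question 3 for all but at most two exponents: we do not decide sufficiency at an endpoint of $I_j$ that belongs to $I_j$. For real symmetric coefficients, and in particular for the Neumann Laplacian, the range for the full gradient is exact.

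\begin{theorem}\label{t:real}
Let $\Omega$ be a uniform domain, let $A$ be real and symmetric, and let $L$ carry Neumann boundary conditions. There is $q_L\in(2,\infty]$ such that, for $1<p<\infty$, the equivalence \eqref{e:main} holds for all $j$ and all $b$ if and only if $p<q_L$.
\end{theorem}

The main new point is the proof of the lower bounds. We first pass from $b$ to the unimodular symbols $m=e^{it\Re b}$ and $m=e^{it\Im b}$, by a quantitative form of Rosenblum's proof \cite{Ro} of Fuglede's theorem. We then test $[m,R_j]$ on one function and its adjoint on another. The first test shows that $m$ is close to $\partial_jv$ for some $v$ bounded in $W^{1,2}$. The second shows that $\partial_jm$ is small in $W^{-1,2}$. Together they force $m$ to be close to a bounded set in $W^{1,2}$. As this holds for a whole interval of values of $t$, the function $b$ must be nearly constant on most of the cube. As in \cite{LOR}, we conclude by means of local oscillations. The upper bounds adapt the method of \cite{ACDH,AM1} to uniform domains.

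The paper is arranged as follows. Section \ref{s:pre} fixes notation and lists the known results that we use. Section \ref{s:VMO} estimates the distance to $\VMO(\Omega)$. Section \ref{s:compact} contains the lower and upper bounds for commutators, and Section \ref{s:range} treats the range of exponents.

\section{Preliminaries}\label{s:pre}

\subsection{The operator $L$}
Let $|A(x)|\le\kappa^{-1}$ and $\Re A(x)\xi\cdot\bar\xi\ge\kappa|\xi|^2$ for some $\kappa>0$. The operator $L$ is associated with the form $\langle A\nabla u,\nabla v\rangle$ on $V$, and the Neumann condition means $V=W^{1,2}(\Omega)$. We have $L^2(\Omega)=\ker L\oplus\overline{\ran L^{1/2}}$, and $L$ has a bounded holomorphic functional calculus on the second summand \cite{Ha}. By \eqref{e:K}, the rules
\[
RL^{1/2}u=\nabla u\quad(u\in V),\qquad R=0\ \text{ on }\ker L
\]
define a bounded operator. Each $Rf$ is an $L^2$ limit of gradients, hence is the gradient of a function in $W^{1,2}_{\rm loc}(\Omega)$.

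For measurable $b$, let $\D_b$ be the space of bounded functions that vanish outside a bounded set on which $b$ is bounded. It is dense in $L^p\cap L^q$ for $p,q<\infty$. If $T$ is bounded on $L^2$, then $\|[b,T]\|_{p\to p}$ denotes the best constant in
\[
|\langle Tf,\bar bg\rangle-\langle T(bf),g\rangle|\le C\|f\|_p\|g\|_{p'},\qquad f,g\in\D_b .
\]
The essential norm is the distance to the compact operators, and is infinite for an unbounded operator. Functions on $\Omega$, including gradients, are extended by zero when we average over a cube.

\subsection{$\BMO$ spaces}
Cubes are open and parallel to the axes, with center $x_Q$ and side $\ell(Q)$. Put $\MO(b,Q)=\fint_Q|b-b_Q|$ and $\|b\|_{\BMO(\Omega)}=\sup_{Q\subset\Omega}\MO(b,Q)$. The space $\VMO(\Omega)$ is the closure in $\BMO(\Omega)$, modulo constants, of the restrictions of functions in $C_c^\infty(\Rn)$.

For $N>1$, let $\Q_N$ be the family of cubes with $NQ\subset\Omega$. It is closed under taking subcubes. On every open set one has \cite{St}
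\begin{equation}\label{e:St}
\|b\|_{\BMO(\Omega)}\le C(n,N)\sup_{Q\in\Q_N}\MO(b,Q).
\end{equation}
We write $Q\to\infty$ if $\ell(Q)+\ell(Q)^{-1}+|x_Q|\to\infty$, and call a family of cubes \emph{bounded} if this quantity is bounded on it. Set
\begin{equation}\label{e:gamma}
\gamma_N(b)=\limsup_{Q\in\Q_N,\ Q\to\infty}\MO(b,Q).
\end{equation}

For real measurable $b$, let $\omega(b,Q)$ be the infimum of all $\alpha>0$ such that $|\{x\in Q:|b(x)-c|>\alpha\}|\le2^{-n-3}|Q|$ for some $c\in\R$. Lerner's formula \cite{Le}, in the form of \cite{H2}, provides a constant $c$ and a family $\mathcal S$ of subcubes of $Q$ such that
\begin{equation}\label{e:Le}
|b-c|\le2\sum_{P\in\mathcal S}\omega(b,P)\one_P\quad\text{a.e. on }Q.
\end{equation}
The cubes $P\in\mathcal S$ contain pairwise disjoint sets of measure at least $|P|/2$.

\subsection{Uniform domains}
A domain is \emph{uniform} if, for some $C$, any two of its points $x,y$ can be joined by a curve in $\Omega$ of length at most $C|x-y|$ such that, at each point $z$ of the curve, the shorter of the two subarcs has length at most $C\dist(z,\partial\Omega)$. Such domains have the following properties.
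\begin{enumerate}
\item[(U1)] Each $b\in\BMO(\Omega)$ extends to $\BMO(\Rn)$ with comparable norm \cite{J1}.
\item[(U2)] There is one linear extension operator that is bounded for all the seminorms $\|\nabla u\|_s$, $1<s<\infty$. Moreover, $W^{1,2}(\Omega)$ extends to $W^{1,2}(\Rn)$, so multiplication by $\phi\in C_c^\infty(\Rn)$ is compact from $W^{1,2}(\Omega)$ to $L^2(\Omega)$ \cite{J2,Ch}.
\item[(U3)] There is $\lambda\ge1$ such that, for $1\le s<n$ and every cube $Q$,
\[
\inf_c\|u-c\|_{L^{ns/(n-s)}(Q\cap\Omega)}\lesssim\|\nabla u\|_{L^s(\lambda Q\cap\Omega)}
\]
\cite{BS,HK}. Also $|B(x,r)\cap\Omega|\gtrsim r^n$ for $x\in\Omega$ and $r\le\diam\Omega$.
\end{enumerate}
By (U3), if $2<q<2n/(n-2)$, $Q$ meets $\Omega$ and $\ell(Q)\le2\diam\Omega$, then
\begin{equation}\label{e:Sob}
\Big(\fint_Q|u|^q\Big)^{2/q}\lesssim\fint_{3\lambda Q}\big(|u|^2+\ell(Q)^2|\nabla u|^2\big).
\end{equation}

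\subsection{Real-variable tools}
Let $\M$ be the uncentered maximal operator over cubes. The first lemma is a case of \cite[Theorem 3.1]{AM1}. The second is Gehring's lemma \cite[Chapter V]{G}.

\begin{lemma}\label{l:AM}
Let $q>2$ and let $F,f\in L^2(\Rn)$, possibly vector-valued. Suppose that on each cube $Q$ we can write $F=G_Q+H_Q$, where for all $x\in Q$
\[
\fint_Q|G_Q|^2\le a\M(|f|^2)(x),\qquad\Big(\fint_Q|H_Q|^q\Big)^{2/q}\le a\M(|F|^2)(x).
\]
Then $\|F\|_{L^p(w)}\le C\|f\|_{L^p(w)}$ for $2<p<q$ and $w\in A_{p/2}\cap RH_{(q/p)'}$. The constant depends only on $n,p,q,a$ and the characteristics of $w$.
\end{lemma}

\begin{lemma}\label{l:Geh}
Let $1\le s<2$ and let $g,h\in L^2(2Q)$ be nonnegative. Suppose that $\fint_Pg^2\le a(\fint_{2P}g^s)^{2/s}+a\fint_{2P}h^2$ whenever $2P\subset2Q$. If $q>2$ is close enough to $2$, depending on $n,s,a$, then
\[
\Big(\fint_Qg^q\Big)^{1/q}\lesssim\Big(\fint_{2Q}g^2\Big)^{1/2}+\Big(\fint_{2Q}h^q\Big)^{1/q}.
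\]
\end{lemma}

We also need the quantitative form of Krasnosel'ski\u\i's interpolation theorem. If $Y$ is bounded on $L^{p_0}$ and $L^{p_1}$, where $1<p_0,p_1<\infty$, and $1/p=\theta/p_0+(1-\theta)/p_1$ with $0<\theta<1$, then
\begin{equation}\label{e:Kr}
\|Y\|_{e,p}\le2\|Y\|_{e,p_0}^\theta\|Y\|_{p_1\to p_1}^{1-\theta}.
\end{equation}
Indeed, let $E_kf=\sum_Pf_P\one_P$, summed over the dyadic cubes of side $2^{-k}$ in $\Omega\cap B(0,k)$. These finite rank contractions converge strongly to the identity. Hence $\limsup_k\|(I-E_k)Y\|_{p_0\to p_0}\le2\|Y\|_{e,p_0}$, and the Riesz--Thorin theorem applied to $(I-E_k)Y$ gives \eqref{e:Kr}.

\section{$\VMO(\Omega)$ space}\label{s:VMO}

We first express the distance to $\VMO(\Omega)$ through interior cubes. Approximation of $\VMO$ functions on uniform domains is studied in \cite{BD}, and abstract distance formulas of this kind are in \cite{P}. The version we need has a short proof.

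\begin{proposition}\label{p:dist}
If $\Omega$ is uniform and $b\in\BMO(\Omega)$, then $\dist(b,\VMO(\Omega))\simeq\gamma_N(b)$ for each $N>1$.
\end{proposition}

\begin{proof}
Since $\gamma_N(\phi)=0$ for $\phi\in C_c^\infty(\Rn)$, the distance is at least $\gamma_N(b)$.

For the converse, extend $b$ by (U1). There are $b_k\in C_c^\infty(\Rn)$, bounded in $\BMO(\Rn)$, with $b_k\to b$ in $L^1_{\rm loc}(\Rn)$. To construct them, truncate $b$ at height $k$, multiply by a logarithmic cutoff which equals $1$ on $B(0,k)$ and has $\BMO$ norm at most $1/k$, and mollify; compare \cite[Section 6]{CY}.

Let $\alpha>\gamma_N(b)$ and $\mathcal E_k=\{Q\in\Q_N:\MO(b-b_k,Q)>\alpha\}$. Each $\mathcal E_k$ is bounded, and any bounded family of cubes is disjoint from $\mathcal E_k$ for large $k$. After passing to a subsequence, the $\mathcal E_k$ are therefore pairwise disjoint. It follows that
\[
\MO\Big(b-\frac1K\sum_{k=1}^Kb_k,\,Q\Big)\le\alpha+\frac1K\sup_k\|b-b_k\|_{\BMO(\Rn)},\qquad Q\in\Q_N .
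\]
Apply \eqref{e:St} and let $K\to\infty$.
\end{proof}

The next lemma allows us to work with $\omega$ in place of $\MO$.

\begin{lemma}\label{l:omega}
Let $\Omega$ be open and let $b$ be real and measurable, with $W=\sup_{Q\in\Q_N}\omega(b,Q)<\infty$. Then
\[
\|b\|_{\BMO(\Omega)}\lesssim W,\qquad\gamma_N(b)\lesssim\limsup_{Q\in\Q_N,\ Q\to\infty}\omega(b,Q).
\]
\end{lemma}

\begin{proof}
By \eqref{e:Le}, $\MO(b,Q)\le4|Q|^{-1}\sum_{P\in\mathcal S}\omega(b,P)|P|\le8W$ for $Q\in\Q_N$. With \eqref{e:St}, this is the first claim.

Let $\alpha$ exceed the upper limit in the second claim. For some $\rho$, all $P\in\Q_N$ with $\omega(b,P)>\alpha$ lie in $B(0,\rho)$ and have $\ell(P)\ge1/\rho$. They contribute at most $8W|B(0,\rho)|/|Q|$ to the bound above, and the other cubes contribute at most $8\alpha$. If $Q\to\infty$ and $Q$ contains such a cube $P$, then $|Q|\to\infty$. Thus $\gamma_N(b)\le8\alpha$.
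\end{proof}

\section{Compact commutators}\label{s:compact}

\subsection{Lower bounds}
In this subsection $\Omega$ and $V$ are as in Theorem \ref{t:open}. After permuting the coordinates, we may take $j=1$. We write $T=R_1$ and $x=(x_1,x')$.

\begin{proposition}\label{p:lower}
Let $1<p<\infty$. If $p\ne2$, assume that $T$ is bounded on $L^q$ for some $q\in(1,\infty)$ such that $2$ lies strictly between $p$ and $q$. Then there is $N$, depending only on $n$ and \eqref{e:K}, such that
\[
\|b\|_{\BMO(\Omega)}\lesssim\|[b,T]\|_{p\to p},\qquad\gamma_N(b)\lesssim\|[b,T]\|_{e,p}.
\]
For $p=2$ the implicit constants depend only on $n$ and \eqref{e:K}.
\end{proposition}

The case $p=2$ is Theorem \ref{t:open}. The proof takes three lemmas. The first replaces $b$ by unimodular symbols.

\begin{lemma}\label{l:Fug}
Under the hypotheses of Proposition \ref{p:lower}, for each $\eps>0$ there is $c_\eps>0$ with the following property. If $\|[b,T]\|_{p\to p}<B$ and $\beta\in\{\Re b,\Im b\}$, then
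\[
\|[e^{it\beta},T]\|_{2\to2}\le\eps\qquad\text{for }0<t\le c_\eps/B .
\]
The same holds with essential norms in both the hypothesis and the conclusion.
\end{lemma}

\begin{proof}
For $z\in\mathbb C$, let $U_z$ be multiplication by $e^{i\Re(\bar zb)}$. If $f,g\in\D_b$, then $\langle U_zTU_{-z}f,g\rangle$ is smooth in $z$, and
\[
\partial_{\bar z}\langle U_zTU_{-z}f,g\rangle=\tfrac i2\langle U_z[b,T]U_{-z}f,g\rangle .
\]
Let $2|\zeta|\le\rho$ and $k(z)=(z-\zeta)^{-1}-z^{-1}$. The Cauchy--Pompeiu formula gives $U_\zeta TU_{-\zeta}-T=X+Y$ on $\D_b$, where, in the weak sense,
\[
X=\frac1{2\pi i}\int_{|z|=\rho}k(z)U_zTU_{-z}\,dz,\qquad
Y=\frac1{2\pi i}\int_{|z|<\rho}k(z)U_z[b,T]U_{-z}\,dA(z).
\]
For each $s\in I_1$ we have $\|X\|_{s\to s}\le2|\zeta|\rho^{-1}\|T\|_{s\to s}$, and consequently $\|Y\|_{s\to s}\le3\|T\|_{s\to s}$. Since $\int_{|z|<\rho}|k|\,dA\le4\pi\rho$,
\[
\|Y\|_{p\to p}\le2\rho\|[b,T]\|_{p\to p},\qquad\|Y\|_{e,p}\le2\rho\|[b,T]\|_{e,p}.
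\]
For the second bound, note that $z\mapsto U_zKU_{-z}$ is norm continuous when $K$ is compact, so its integral against $k$ is compact.

If $p\ne2$, interpolate $Y$ between $L^p$ and $L^q$, by Riesz--Thorin or by \eqref{e:Kr}. For some $\theta\in(0,1]$ we obtain
\[
\|[U_\zeta,T]\|_{2\to2}=\|X+Y\|_{2\to2}\lesssim|\zeta|/\rho+(\rho B)^\theta ,
\]
and likewise for essential norms. Choose $\rho$ to be a small multiple of $1/B$. Then take $\zeta=t$ or $\zeta=it$, with $t/\rho$ small.
\end{proof}

We now introduce the two test functions. Let $Q_0=(-1,1)^n$ and $N\ge4$, and fix real functions
\begin{align*}
&u_0\in C_c^\infty(3Q_0),&&u_0=x_1\ \text{ on }2Q_0,\\
&h_0\in C_c^\infty((-3,3)^{n-1}),&&h_0=x_2\ \text{ on }(-2,2)^{n-1},\\
&\varphi\in C_c^\infty(-1,1),&&\varphi=1\ \text{ on }[-\tfrac12,\tfrac12].
\end{align*}
Put $\chi(x)=\varphi(x_1/N)h_0(x')$ and $g_0=\partial_2\chi$. Then $g_0=1$ on $2Q_0$. For $Q=x_Q+rQ_0\in\Q_N$, set
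\[
u_Q=r^{1-n/2}u_0\Big(\frac{\cdot-x_Q}r\Big),\qquad f_Q=L^{1/2}u_Q,\qquad g_Q=r^{-n/2}g_0\Big(\frac{\cdot-x_Q}r\Big).
\]

\begin{lemma}\label{l:key}
Let $Q\in\Q_N$, let $|m|\le1$, and put
\[
\delta=\|[m,T]f_Q\|_2+\|[m,T]^*g_Q\|_2+N^{-1/2}.
\]
There is $\mu\in W^{1,2}(Q)$ such that
\[
\fint_Q|m-\mu|^2\le C\delta,\qquad\ell(Q)^2\fint_Q|\nabla\mu|^2\le C,
\]
where $C$ depends only on $n$ and \eqref{e:K}, and not on $N$.
\end{lemma}

\begin{proof}
Translations and dilations preserve the constants in \eqref{e:K}, so let $Q=Q_0$. We may assume $\delta\le1$, since otherwise $\mu=0$ works.

\smallskip\noindent{\bf Step 1: the first test.}
On $2Q_0$ we have $R(mf_Q)=\nabla v$, where $v$ has mean zero and $\|v\|_{W^{1,2}(2Q_0)}\lesssim1$. Since $Tf_Q=\partial_1u_0=1$ there,
\begin{equation}\label{e:A}
\|m-\partial_1v\|_{L^2(2Q_0)}\le\|[m,T]f_Q\|_2\le\delta .
\end{equation}

\smallskip\noindent{\bf Step 2: the second test.}
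For $u\in V$ we have $\int\partial_1u\,\partial_2\chi=\int\partial_2u\,\partial_1\chi$, because $\chi\in C_c^\infty(\Omega)$. Hence $\langle Tf,g_0\rangle=\langle R_2f,\partial_1\chi\rangle$ for all $f\in L^2$, and
\[
\|T^*g_0\|_2\lesssim\|\partial_1\chi\|_2\lesssim N^{-1/2}.
\]
Given $w\in W_0^{1,2}(2Q_0)$, let $f=L^{1/2}w$. Then
\[
\int m\,\partial_1w=\langle mTf,g_0\rangle=\langle f,[m,T]^*g_0\rangle+\langle mf,T^*g_0\rangle .
\]
The right side is $O(\delta\|\nabla w\|_2)$. Together with \eqref{e:A}, this gives
\begin{equation}\label{e:B}
\Big|\int\partial_1v\,\partial_1w\Big|\lesssim\delta\|\nabla w\|_2,\qquad w\in W_0^{1,2}(2Q_0).
\end{equation}

\smallskip\noindent{\bf Step 3: averaging in $x_1$.}
Fix a real $\vartheta\in C_c^\infty(-1,1)$ with integral $1$, and define
\[
\mu(x')=\int\partial_1v(s,x')\vartheta(s)\,ds=-\int v(s,x')\vartheta'(s)\,ds,\qquad y=v-x_1\mu .
\]
The second formula for $\mu$ shows that $\mu$ and $y$ have norm $O(1)$ in $W^{1,2}(2Q_0)$. The first shows that $\int\partial_1y(s,x')\vartheta(s)\,ds=0$ for a.e. $x'$.

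Take $0\le\eta\in C_c^\infty(2Q_0)$ with $\eta=1$ on $Q_0$, and put
\begin{gather*}
\Phi(x_1,x')=\int_{-2}^{x_1}(\bar y\,\partial_1\eta)(s,x')\,ds,\\
w(x)=\eta(x)\bar y(x)-\Phi(x)+\Phi(2,x')\int_{-2}^{x_1}\vartheta(s)\,ds .
\end{gather*}
Then $w$ has compact support in $2Q_0$, $\|w\|_{W^{1,2}}\lesssim1$, and
\[
\partial_1w=\eta\,\partial_1\bar y+\vartheta(x_1)\Phi(2,x').
\]
Since $\int\mu\,\partial_1w=0$, we conclude from \eqref{e:B} that
\[
\int\eta|\partial_1v-\mu|^2=\int\partial_1y\,\partial_1w=\int\partial_1v\,\partial_1w\lesssim\delta .
\]
The lemma now follows from \eqref{e:A}.
\end{proof}

\begin{lemma}\label{l:osc}
There are $N$, $\eps_0>0$ and $C_0$, depending only on $n$ and \eqref{e:K}, with the following property. Let $\beta$ be real and measurable, $K_t=[e^{it\beta},T]$, $\tau>0$ and $Q\in\Q_N$. If
\begin{equation}\label{e:small}
\fint_0^\tau\big(\|K_tf_Q\|_2+\|K_t^*g_Q\|_2\big)\,dt\le\eps_0,
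\end{equation}
then $\omega(\beta,Q)\le C_0/\tau$.
\end{lemma}

\begin{proof}
Again let $Q=Q_0$. Write $Q^h=Q\cap(Q-h)$ and $\delta_0=\eps_0+N^{-1/2}$. Apply Lemma \ref{l:key} to $m=e^{it\beta}$, use $\|\mu(\cdot+h)-\mu\|_{L^2(Q^h)}\le|h|\,\|\nabla\mu\|_{L^2(Q)}$, and average in $t$. The result is
\[
\int_{Q^h}\fint_0^\tau\big|e^{it\beta(x+h)}-e^{it\beta(x)}\big|^2\,dt\,dx\lesssim|h|^2+\delta_0 .
\]
For $|s|>2/\tau$ we have $\fint_0^\tau|e^{its}-1|^2dt=2-2\frac{\sin\tau s}{\tau s}\ge1$. Thus the set
\[
E_h=\{x\in Q^h:|\beta(x+h)-\beta(x)|>2/\tau\}
\]
has measure $O(|h|^2+\delta_0)$.

Let $k\ge1$ be an integer. If $x\in Q^h$ and $|\beta(x+h)-\beta(x)|>2k/\tau$, then $x+lh/k\in E_{h/k}$ for some $0\le l<k$, by convexity of $Q$. For $h\in2Q$, such $x$ therefore form a set of measure $O(k^{-1}+k\delta_0)$. Integrating in $h$ and using Fubini's theorem, we find $x_0\in Q$ with
\[
|\{x\in Q:|\beta(x)-\beta(x_0)|>2k/\tau\}|\le C(k^{-1}+k\delta_0)|Q| .
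\]
Here $C$ is independent of $k$, $N$ and $\eps_0$. Choose first $k$, and then $N$ and $\eps_0$, so that $C(k^{-1}+k\delta_0)\le2^{-n-3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Fix $N$ and $\eps_0$ as in Lemma \ref{l:osc}. Choose $\eps>0$ with $\eps(\|f_Q\|_2+\|g_Q\|_2)\le\eps_0/2$ for all $Q\in\Q_N$. Let $\beta\in\{\Re b,\Im b\}$. We may assume that $[b,T]$ is bounded on $L^p$.

If $B>\|[b,T]\|_{p\to p}$, then Lemma \ref{l:Fug} gives \eqref{e:small} with $\tau=c_\eps/B$ for every $Q\in\Q_N$. Hence $\omega(\beta,Q)\lesssim B$, and Lemma \ref{l:omega} gives the first inequality.

Now let $B>\|[b,T]\|_{e,p}$ and $\tau=c_\eps/B$, so that $\|K_t\|_{e,2}\le\eps$ for $0<t\le\tau$. Let $Q_k\to\infty$ in $\Q_N$. The functions $\nabla u_{Q_k}$ and $g_{Q_k}$ tend weakly to zero in $L^2$. So does $f_{Q_k}$, because the map $\nabla u\mapsto L^{1/2}u$ is bounded. Consequently,
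\[
\limsup_{k\to\infty}\big(\|K_tf_{Q_k}\|_2+\|K_t^*g_{Q_k}\|_2\big)\le\eps_0/2,\qquad0<t\le\tau .
\]
These quantities are bounded uniformly in $t$ and $k$. By Fatou's lemma, \eqref{e:small} holds for $Q_k$ when $k$ is large. Thus $\limsup_{Q\to\infty}\omega(\beta,Q)\lesssim B$, and Lemma \ref{l:omega} gives the second inequality.
\end{proof}

\subsection{Upper bounds}
In this subsection $\Omega$ is uniform and $V=W^{1,2}(\Omega)$.

\begin{proposition}\label{p:upper}
Each $I_j$ contains a neighborhood of $2$. If $p$ is interior to $I_j$, then $\|[b,R_j]\|_{p\to p}\lesssim\|b\|_{\BMO(\Omega)}$, and $[\phi,R_j]$ is compact on $L^p(\Omega)$ for all $\phi\in C_c^\infty(\Rn)$.
\end{proposition}

We begin with some standard resolvent estimates. Call an operator $S$ on (vector-valued) $L^2(\Omega)$ \emph{$t$-local} if $\|e^\rho Se^{-\rho}\|_{2\to2}\le C$ for all bounded real Lipschitz functions $\rho$ on $\Rn$ with $t\|\nabla\rho\|_\infty\le c_0$. Here $c_0=c_0(\kappa)$ is small, and $C$ is always independent of the scales involved. Products and adjoints of $t$-local operators are $t$-local, and an $r$-local operator is $t$-local for $t\ge r$.

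Suppose that $S$ is $t$-local, $x\in Q$ and $\ell(Q)=r\le t$. Taking $\rho=-c_0\min(|\cdot-x|/t,k)$ and letting $k\to\infty$, we get, for any fixed $a\ge1$,
\begin{equation}\label{e:loc}
\fint_{aQ}|Sh|^2\lesssim r^{-n}\int e^{-2c_0|y-x|/t}|h(y)|^2dy\lesssim\Big(\frac tr\Big)^n\M(|h|^2)(x).
\end{equation}

For $h,F\in L^2$, let $w\in V$ solve
\begin{equation}\label{e:res}
\langle w,v\rangle+t^2\langle A\nabla w,\nabla v\rangle=\langle h,v\rangle+t\langle F,\nabla v\rangle,\qquad v\in V .
\end{equation}
The choice $v=e^{2\rho}w$ shows, for small $c_0$, that $(h,F)\mapsto(w,t\nabla w)$ is $t$-local. In particular, $J_t=(I+t^2L)^{-1}$ and $t\nabla J_t$ are $t$-local. The same is true for $L^*$.

If $w\in D(L)$, $P$ is a cube and $c\in\mathbb C$, then testing $Lw$ against $\eta^2(w-c)$, with a cutoff $\eta\in C_c^\infty(2P)$, gives the Caccioppoli inequality
\begin{equation}\label{e:Cac}
\int_{P\cap\Omega}|\nabla w|^2\lesssim\int_{2P\cap\Omega}\Big(\frac{|w-c|^2}{\ell(P)^2}+|Lw|\,|w-c|\Big).
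\end{equation}

Next we split $R$ at the scale $r$. Let $c_n^{-1}=\int_0^\infty(1+t^2)^{-n-1}dt$ and
\[
\psi(z)=c_n\int_1^\infty\frac{z\,dt}{(1+t^2z^2)^{n+1}},\qquad S_t=c_nt\nabla J_t^{n+1}.
\]
Define $\Psi_r=\psi(rL^{1/2})$ on $\overline{\ran L^{1/2}}$, and $\Psi_r=0$ on $\ker L$. Both $\psi(z)$ and $z\psi(z)$ are bounded on $|\arg z|<\pi/3$. By the functional calculus, $\Psi_r$ and $rL^{1/2}\Psi_r$ are bounded uniformly in $r$, and
\[
R\Psi_r=\int_r^\infty S_t\frac{dt}t,\qquad R^{(r)}:=R-R\Psi_r=\int_0^rS_t\frac{dt}t
\]
as strongly convergent improper integrals.

\begin{lemma}\label{l:short}
The operator $R^{(r)}$ is $r$-local, and $\|[\phi,R^{(r)}]\|_{2\to2}\lesssim r\|\nabla\phi\|_\infty$ for $\phi\in C_c^\infty(\Rn)$.
\end{lemma}

\begin{proof}
Let $\rho$ be real and bounded with $r\|\nabla\rho\|_\infty\le c_0$, and let $t\le r$. The entire function $z\mapsto e^{z\rho}S_te^{-z\rho}$ has norm $O(1)$ for $|z|\le r/t$. By the Schwarz lemma, it differs from $S_t$ by $O(|z|t/r)$ there. Integration against $dt/t$ yields
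\[
\|e^{z\rho}R^{(r)}e^{-z\rho}-R^{(r)}\|_{2\to2}\lesssim|z|,\qquad|z|\le1 .
\]
Take $z=1$ for the first claim, and differentiate at $z=0$ for the second.
\end{proof}

\begin{lemma}\label{l:weight}
There is $q>2$ such that, for $2<p<q$ and $w\in A_{p/2}\cap RH_{(q/p)'}$, both $R$ and $R^*$ are bounded on $L^p(\Omega,w)$. The bounds depend on $w$ only through its characteristics.
\end{lemma}

\begin{proof}
We apply Lemma \ref{l:AM} to $F=Rf$ and to $F=R^*f$. Let $Q$ be a cube that meets $\Omega$, let $r=\ell(Q)$, and let $x\in Q$. If $r>\diam\Omega$, then $\Omega\subset3Q$ and we take $H_Q=0$. Otherwise put $P_r=(I-J_r)^n$, and take $G_Q=RP_rf$ or $G_Q=P_r^*R^*f$, respectively.

\smallskip\noindent{\bf Step 1: the term $G_Q$.}
Since $I-J_r=r^2LJ_r$,
\[
RP_r=R^{(r)}P_r+c_n\int_r^\infty\Big(\frac rt\Big)^{2n}\,t\nabla J_t(I-J_t)^nJ_r^n\,\frac{dt}t .
\]
The first term is $r$-local, and the operator $t\nabla J_t(I-J_t)^nJ_r^n$ is $t$-local for $t\ge r$. The same holds for their adjoints. As $2n>n/2$, \eqref{e:loc} gives $\fint_Q|G_Q|^2\lesssim\M(|f|^2)(x)$ in both cases.

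\smallskip\noindent{\bf Step 2: the term $H_Q$ for $R^*$.}
Here $H_Q$ is a linear combination of $(J_r^*)^kF$, $1\le k\le n$. The required estimate follows from \eqref{e:Sob} and \eqref{e:loc}.

\smallskip\noindent{\bf Step 3: the term $H_Q$ for $R$.}
Now $H_Q$ is a linear combination of $RJ_r^kf$, $1\le k\le n$. Suppose first that $f=L^{1/2}u$ with $u\in V$, and set
\[
u_k=J_r^ku,\qquad z_k=(u_k-u_{k-1})/r=-rLu_k .
\]
Then $RJ_r^kf=\nabla u_k$. The function $z_k$ solves \eqref{e:res} with $t=r$ and data $(0,-A\nabla u_{k-1})$. By induction, $z_k$, $r\nabla z_k$ and $\nabla u_k=\nabla u_{k-1}+r\nabla z_k$ are obtained from $\nabla u=Rf$ by $r$-local operators.

Let $s=2n/(n+2)$. For cubes with $\ell(P)\le r$, \eqref{e:Cac} and (U3) give
\[
\fint_P|\nabla u_k|^2\lesssim\Big(\fint_{2\lambda P}|\nabla u_k|^s\Big)^{2/s}+\fint_{2P}|z_k|^2 .
\]
By subdividing $P$, we may replace $2\lambda P$ by $2P$. Now apply Lemma \ref{l:Geh}, then \eqref{e:Sob} to $z_k$, and then \eqref{e:loc}. For some $q>2$ independent of $Q$, we obtain
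\[
\Big(\fint_Q|RJ_r^kf|^q\Big)^{2/q}\lesssim r^{-n}\int e^{-2c_0|y-x|/r}|Rf(y)|^2dy .
\]
This inequality extends to all $f\in L^2$ by density and Fatou's lemma, both sides being unchanged if we add an element of $\ker L$ to $f$. Its right side is $O(\M(|Rf|^2)(x))$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
Lemma \ref{l:weight} with $w=1$ shows that $(q',q)\subset I_j$. Let $p$ be interior to $I_j$.

\smallskip\noindent{\bf Step 1: boundedness.}
By (U1), we may assume that $b$ is real and $\|b\|_{\BMO(\Rn)}=1$. Choose $p_0\in(2,q)$ and $p_1\in I_j$ with $p$ strictly between them. By the John--Nirenberg inequality, the weights $e^{sb}$ with $s$ real and small lie in $A_{p_0/2}\cap RH_{(q/p_0)'}$, with uniform characteristics. Interpolate, with change of measure, between Lemma \ref{l:weight} at $p_0$ and the unweighted bound at $p_1$. Since $e^{isb}$ is unimodular, there is $\eps>0$ independent of $b$ such that
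\[
|\langle e^{zb}R_je^{-zb}f,g\rangle|\lesssim\|f\|_p\|g\|_{p'},\qquad|z|\le\eps,\quad f,g\in\D_b .
\]
As in \cite{CRW}, Cauchy's estimate for the derivative at $z=0$ gives $\|[b,R_j]\|_{p\to p}\lesssim1$.

\smallskip\noindent{\bf Step 2: compactness.}
By \eqref{e:Kr}, it suffices to treat $p=2$. Write
\[
[\phi,R]=[\phi,R^{(r)}]+\phi R\Psi_r-R\Psi_r\phi .
\]
By Lemma \ref{l:short}, the first term tends to zero in norm as $r\to0$. We show that the other two are compact for each $r$.

By \eqref{e:K}, $\Psi_r^*$ maps $L^2$ boundedly into $V$. Hence $\bar\phi\Psi_r^*$ is compact by (U2), and so is $R\Psi_r\phi$.

For $\phi R\Psi_r$, it is enough to consider a bounded sequence of the form $f_k=L^{1/2}v_k$. The functions $w_k=\Psi_rv_k$ lie in $D(L)$, and both $\nabla w_k=R\Psi_rf_k$ and $Lw_k=L^{1/2}\Psi_rf_k$ are bounded in $L^2$. Let $P$ be a cube containing the support of $\phi$. By (U3) and (U2), there are constants $a_k$ such that a subsequence of $w_k-a_k$ converges in $L^2(2P\cap\Omega)$. Applying \eqref{e:Cac} to differences, we see that $\nabla w_k$ converges in $L^2(P\cap\Omega)$ along this subsequence.
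\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, parts (a) and (b)]
Since $I_j$ contains a neighborhood of $2$, Proposition \ref{p:lower} applies for every $1<p<\infty$. Together with Proposition \ref{p:dist}, it proves (a). If $p$ is interior to $I_j$, then Proposition \ref{p:upper} gives the bound for the norm, and also
\[
\|[b,R_j]\|_{e,p}\le\|[b-\phi,R_j]\|_{p\to p}\lesssim\|b-\phi\|_{\BMO(\Omega)},\qquad\phi\in C_c^\infty(\Rn).
\]
Taking the infimum over $\phi$ proves (b).
\end{proof}

\section{Range of exponents and domains}\label{s:range}

We first show that no exponent outside $I_j$ can be admitted. The proof is the classical averaging argument for derivations of a commutative algebra.

\begin{proof}[Proof of Theorem \ref{t:main}, part (c)]
Write $T=R_j$, and note that $C_0(\Omega)\subset\VMO(\Omega)$. Suppose that $[b,T]$ is bounded on $L^p$ for every $b\in C_0(\Omega)$. We show that $p\in I_j$.

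By the closed graph theorem, $\|[b,T]\|_{p\to p}\le C\|b\|_\infty$ on $C_0(\Omega)$. Since $T$ is bounded on $L^2$, this extends to all $b\in L^\infty(\Omega)$ by bounded a.e. approximation. Take $m=\sum_P\pm\one_P$, with independent random signs, where $P$ runs over the dyadic cubes of side $2^{-k}$. The expectation of $m[m,T]=T-mTm$ is $T-T_k$, where $T_k=\sum_P\one_PT\one_P$. Hence
\[
\|T-T_k\|_{p\to p}\le C,\qquad\|T_k\|_{2\to2}\le\|T\|_{2\to2}.
\]
A subsequence of $T_k$ converges in the weak operator topology of $L^2$. The limit commutes with the indicator of every dyadic cube, so it is multiplication by a bounded function. It differs from $T$ by an operator bounded on $L^p$. Thus $p\in I_j$.
\end{proof}

For Theorem \ref{t:real}, it remains to see that $I=\bigcap_jI_j$ is open. Results of this type go back to \cite{Sh,AC}. We include a proof that covers our setting.

\begin{proof}[Proof of Theorem \ref{t:real}]
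For real symmetric $A$, the operator $R$ is of weak type $(1,1)$, so $(1,2]\subset I$. This follows from the Gaussian bounds of \cite{GS} together with \cite{Si}; see \cite{O} for a proof that needs no heat kernel bounds. Therefore $R^*$ is bounded on $L^s$ for $2\le s<\infty$.

Let $X^s$ be the space of functions with gradient in $L^s(\Omega)$, modulo constants. Let $Y^s$ be $L^s(\Omega)$ if $\Omega$ is unbounded, and its mean-zero subspace otherwise. By (U2), $X^s$ is a retract of the corresponding space on $\Rn$. Thus both families are complex interpolation scales, and restrictions of $C_c^\infty(\Rn)$ functions are dense in $X^s$.

The operator $\Lambda u=R^*A\nabla u$ maps $X^s$ boundedly into $Y^s$ for $s\ge2$. Since $\langle A\nabla u,\nabla v\rangle=\langle L^{1/2}u,L^{1/2}v\rangle$, we have $R^*ARf=f$ for $f\in Y^2$, and $\Lambda=L^{1/2}$ on $V$.

Suppose that $2<p\in I$. The rule $\nabla Sf=Rf$ defines a bounded operator $S:Y^p\to X^p$. The identities above show, by density, that $S$ is the inverse of $\Lambda:X^p\to Y^p$. By \v Sne\u\i berg's theorem (see \cite{KM}), invertibility at an interior point of a complex interpolation scale persists at nearby points, with compatible inverses. Hence $R=\nabla\Lambda^{-1}$ is bounded on $L^s$ for $s$ near $p$.

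Together with Proposition \ref{p:upper}, this gives $I=(1,q_L)$ for some $q_L\in(2,\infty]$. Parts (b) and (c) of Theorem \ref{t:main} finish the proof.
\end{proof}

Finally, Theorem \ref{t:main} does not extend to all domains, even for the Laplacian and with a different definition of $\VMO$.

\begin{example}\label{ex:strip}
Let $L$ be the Neumann Laplacian on $\R\times(0,\pi)$, and let $b(x)=(1+x_1^2)^{1/4}$. We claim that $[b,R_1]$ is unbounded on $L^2$, while $[b,R_2]$ is compact.

On functions independent of $x_2$, the operator $R_1$ is the Hilbert transform up to sign. Since $b\notin\BMO(\R)$, the commutator $[b,R_1]$ is unbounded.

The operator $R_2$ annihilates those functions. For $k\ge1$, it sends $f(x_1)\cos kx_2$ to $-(G_k*f)(x_1)\sin kx_2$, where $G_k(t)=kG(kt)$ and $\widehat G(\xi)=(1+\xi^2)^{-1/2}$. The kernel $G$ has a logarithmic singularity and decays exponentially. For any smooth Lipschitz function $a$ on $\R$, the commutator $[a,G_k*]$ therefore has norm $O(\|a'\|_\infty/k)$, and it is Hilbert--Schmidt if $a'$ has compact support. Since $b'$ vanishes at infinity, $[b,R_2]$ is an orthogonal sum of compact operators whose norms tend to zero. Hence it is compact.
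\end{example}

\end{document}
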